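\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\Cx{\mathbb{C}}
\newcommand\cH{\mathcal{H}}
\newcommand\cE{\mathcal{E}}
\newcommand\oR{\mathbf{R}}
\newcommand\Rss{\mathbf{R}_n^{\mathrm{ss}}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\End{\mathrm{End}}
\newcommand\GL{\mathrm{GL}}
\newcommand\Mat{\mathrm{Mat}}
\newcommand\pd{\partial}
\newcommand\co{\colon\thinspace}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
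\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Harmonic bundles on a compact Riemannian manifold are classified by a
pro-$C^*$-algebra. Pridham's analytic non-abelian Hodge theorem asserts that its
$n$-dimensional representations, under pointwise convergence, form a space
homeomorphic to that of framed semisimple local systems. We show that this is
false when $n\ge 2$ and the first Betti number is positive, and give a short
proof of the statement in every case where it holds. The comparison map is always
a continuous bijection, and is a homeomorphism on conjugacy classes. Its inverse
is continuous exactly where the linear span of the monodromy has locally constant
dimension.
\end{abstract}

\title{Matrix representations of the harmonic pro-$C^*$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

In \cite{Cor}, Corlette showed that a local system on a compact Riemannian
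manifold $X$ has a harmonic metric precisely when it is semisimple. Simpson
studied this correspondence in families in \cite[\S 7]{Sim3}, on the way to his
homeomorphism between the de Rham and Dolbeault moduli spaces. Pridham \cite{Pri}
then allowed coefficients in any $C^*$-algebra, and obtained a
pro-$C^*$-algebra $E^J_{X,x}$ classifying framed harmonic bundles. His central
comparison result \cite[Theorem 3.6]{Pri} asserts that for every $n$, the de Rham
projection
\begin{equation}\tag{$\dagger$}\label{claim}
 \pi\co \Hom_{\mathrm{pro(BanAlg)}}(E^J_{X,x},\Mat_n(\Cx))\longrightarrow
 \Hom(\pi_1(X,x),\GL_n(\Cx))^{\mathrm{ss}}
\end{equation}
is a homeomorphism. The source has the topology of pointwise convergence, and the
target is the subspace of semisimple representations.

This assertion cannot be proved at full strength, because it is false. Example
\ref{ex2} refutes it whenever $n\ge2$ and $b_1(X)>0$, so already for the circle
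and for elliptic curves. What we prove instead is that \eqref{claim} is always a
continuous bijection, and that its inverse is continuous at $\rho$ if and only if
the dimension of the linear span of the monodromy is constant near $\rho$ (Theorem
\ref{main}). This establishes the assertion for every pair $(X,n)$ for which it
is true. We also show that it holds without restriction after passing to
conjugacy classes, so $E^J_{X,x}$ does recover the topology of the coarse moduli
space.

The proof rests on one observation: a matrix representation of $E^J_{X,x}$ takes
its values in the linear span of its monodromy. Injectivity of $\pi$ follows by
applying this to a direct sum. For continuity of the inverse, we expand each value
in a basis of monodromy matrices. The coefficients are unchanged by conjugation,
so they can be computed in a harmonic frame, and the change of frame never has to
be estimated.

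The argument of \cite{Pri} uses Grothendieck's pro-representability criterion,
Paulsen's similarity theorem, a convexity calculation with $C^*$-algebra
coefficients, Reid's theorem on epimorphisms and the Cartan involution. None of
these is needed here, and we use no result of \cite{Pri} in our proofs. From the
theory of harmonic maps we take Corlette's theorem, which \cite{Pri} also assumes,
and the classical energy estimates.

The phenomenon behind the counterexamples is known in matrix analysis. Niemiec
\cite{Nie} determined when functional calculus on diagonalisable matrices is
continuous, and Chirvasitu, Gogi\'c and Toma\v sevi\'c \cite[\S 2]{CGT} showed that
a close relative of the Cartan involution is discontinuous for $n\ge3$. Our examples
transplant theirs to $E^J_{X,x}$. On the geometric side, the closest work is that of Azam
and Rayan \cite{AR}. They construct smooth harmonic metrics for locally split
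polystable Higgs families of constant type, and exhibit polystable families with
no continuous harmonic metric. I have not found the failure of \eqref{claim}, or
the criterion of Theorem \ref{main}, in the literature.

The sections are arranged as follows. In \S\ref{algsn} we construct $E^J_{X,x}$
directly (Proposition \ref{prorep}), and \S\ref{exsn} gives the counterexamples,
which need nothing beyond this construction. In \S\ref{matsn}, Proposition
\ref{span} identifies the image of a matrix representation, and Proposition
\ref{compact} is a compactness statement. These are combined in \S\ref{mainsn} to
prove Theorem \ref{main}.

\subsection*{Notation}

Fix a compact connected Riemannian manifold $X$ with basepoint $x$, and put
$\Gamma=\pi_1(X,x)$. The universal cover is $\tilde X$, with basepoint $o$. We
write $\pd_a$ for the derivatives along a local orthonormal frame, and
$\Delta=\dv\circ\, d$. Algebras and their homomorphisms are unital, and
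$\Mat_n=\Mat_n(\Cx)$ has the operator norm. Numbered references to \cite{Pri}
follow the arXiv version.

\begin{definition*}
Let $\oR_n=\Hom(\Gamma,\GL_n(\Cx))$, with its usual metrisable topology.
Monodromy identifies this with the framed de Rham space. Let $\Rss\subset\oR_n$ be
the subspace of semisimple representations. For $\rho\in\oR_n$, let
$A(\rho)\subset\Mat_n$ be the complex linear span of $\rho(\Gamma)$, let
$\End(\rho)=A(\rho)'$ be its commutant, and set
\[
 r(\rho)=\dim A(\rho).
\]
\end{definition*}

The function $r$ is invariant under conjugation, and is lower semicontinuous
because linear independence is an open condition. We will use two standard facts
about a semisimple $\rho$: it is determined up to conjugacy by its character, and
$\End(\rho)'=A(\rho)$.

\tableofcontents

\section{The harmonic functor on $C^*$-algebras}\label{algsn}

\subsection{Harmonic pairs}

\begin{definition}\label{pairdef}
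Let $B$ be a real $C^*$-algebra and $\sigma\co\Gamma\to B^\times$ a homomorphism.
A \emph{metric} for $\sigma$ is a smooth map $h$ from $\tilde X$ to the positive
invertible elements of $B$ with
\[
 \sigma(\gamma)^*h(\gamma y)\sigma(\gamma)=h(y)\qquad(\gamma\in\Gamma,\ y\in\tilde X).
\]
It is \emph{harmonic} if $\dv(h^{-1}dh)=0$. If also $h(o)=1$, call $(\sigma,h)$ a
\emph{harmonic pair}. Write $\oR^J(B)$ for the set of harmonic pairs.
\end{definition}

This is the functor $\oR^J_{X,x}$ of \cite[\S2.5]{Pri} in a flat trivialisation.
There, an element is a framed $U(B)$-torsor with a flat connection
$D=d^++\vartheta$ on the associated $B^\times$-torsor, satisfying
$(d^+)^*\vartheta=0$. Pull this back to $\tilde X$ and trivialise by the flat
section through the framing. Local sections of the $U(B)$-torsor become maps $u$
to $B^\times$, and $h=(uu^*)^{-1}$ is independent of the choice of $u$. The
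connection form is $u^{-1}du$, with self-adjoint part $\vartheta$, so
\[
 h^{-1}dh=-2u\vartheta u^{-1},\qquad
 \dv(h^{-1}dh)=2u\bigl((d^+)^*\vartheta\bigr)u^{-1}.
\]
The framing is unitary exactly when $h(o)=1$, and the inverse construction is
given by $u=h^{-1/2}$.

\begin{proposition}\label{prorep}
The functor $\oR^J$ is pro-represented by an inverse system
$E^J_{X,x}=\{E^J_i\}_{i\in I}$ of separable real $C^*$-algebras, each generated by
the values $\sigma_i(\gamma)$, $h_i(y)$ of its universal pair.
\end{proposition}
\begin{proof}
Any harmonic pair is defined over the $C^*$-subalgebra generated by its values,
which is separable. Let $I$ be the set of isomorphism classes of triples
$(E^J_i,\sigma_i,h_i)$ in which the values generate the algebra. Say that $i\ge j$
if some $*$-homomorphism carries $(\sigma_i,h_i)$ to $(\sigma_j,h_j)$; such a map
is unique. The product of two pairs generates an upper bound for both, so $I$ is
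directed. The map $\varinjlim_i\Hom_{C^*}(E^J_i,B)\to\oR^J(B)$ is surjective by the
first sentence. It is injective because $*$-homomorphisms agreeing on generators
are equal.
\end{proof}

\begin{remark}
When $X$ is K\"ahler, one may also impose the pluriharmonic equation on $h$, as in
\cite[\S2.3]{Pri}. Everything below applies unchanged to the resulting algebra,
since harmonic metrics with values in $\Mat_n$ are automatically pluriharmonic
\cite[Lemma 1.1]{Sim2}.
\end{remark}

\subsection{Representation spaces}

Set $E_i=E^J_i\otimes_{\R}\Cx$ and $E=\varprojlim_iE_i$. Real algebra maps
$E_i^J\to\Mat_n$ extend uniquely to complex ones on $E_i$, and this does not affect
pointwise convergence. From now on, homomorphisms are complex linear. The
universal pairs give elements $\gamma$ and $h(y)$ of $E$, so each map $E\to E_i$
has dense image.

\begin{definition}
Let $\cH_n$ be the space of homomorphisms $T\co E\to\Mat_n$ which factor through a
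bounded homomorphism on some $E_i$, with the topology of pointwise convergence.
Let $\cH_n^*\subset\cH_n$ consist of the $*$-homomorphisms. Define the continuous
map $\pi\co\cH_n\to\oR_n$ by $\pi(T)(\gamma)=T(\gamma)$.
\end{definition}

Thus $\cH_n$ is the source of \eqref{claim}, $\pi$ is the de Rham projection, and
the points of $\cH^*_n$ are the harmonic pairs over $\Mat_n$.

\begin{lemma}\label{unitarise}
Every $T\in\cH_n$ is conjugate to an element of $\cH_n^*$, which is unique up to
unitary conjugation.
\end{lemma}
\begin{proof}
The kernel of $T$ in $E_i$ is a closed two-sided ideal, so the quotient is a
finite-dimensional $C^*$-algebra. Averaging an inner product on $\Cx^n$ over the
compact unitary group of this quotient makes $T$ a $*$-homomorphism. If an
invertible matrix $g$ intertwines two $*$-homomorphisms, then $g^*g$ commutes with
the first, so the unitary $g(g^*g)^{-1/2}$ also intertwines them.
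\end{proof}

As in \cite[\S1]{Phi}, let $E^b\subset E$ be the $C^*$-algebra of elements
$e=(e_i)$ with $\sup_i\|e_i\|<\infty$. For $e\in E$, the elements
$e(1+\epsilon e^*e)^{-1}$ lie in $E^b$, and converge to $e$ in each $E_i$ as
$\epsilon\to0^+$. So the $*$-homomorphism $E^b\to E_i$ has dense image, and is
therefore surjective. Recall that a surjective $*$-homomorphism of $C^*$-algebras
maps the open unit ball onto the open unit ball.

\begin{definition}
For $T\in\cH_n$, write $\|T\|$ for the norm of $T|_{E^b}$. This is also the norm
of $T$ on any $E_i$ through which it factors, and it is $1$ for $T\in\cH_n^*$.
\end{definition}

\section{Counterexamples}\label{exsn}

In this section, assume $b_1(X)>0$. Choose a surjection $\phi\co\Gamma\to\Z$ and
an element $\gamma_0$ with $\phi(\gamma_0)=1$.

\begin{example}\label{ex2}
Functional calculus in each $E_i^J$ defines an element
\[
 e=\bigl((\gamma_0-1)^*(\gamma_0-1)\bigr)^{1/4}\in \varprojlim_i E^J_i.
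\]
For $t\ge0$, the unitary representation
$\gamma\mapsto\diag(1,\exp(it^2\phi(\gamma)))$ forms a harmonic pair with the
constant metric $h=1$. Let $S_t\in\cH_2^*$ be the corresponding
$*$-homomorphism. Put $T_0=S_0$, and for $t>0$ put
\[
 T_t=g_tS_tg_t^{-1},\qquad g_t=\begin{pmatrix}1&t^{-1}\\0&1\end{pmatrix}.
\]
Each $\pi(T_t)$ is semisimple, and as $t\to0$ we have
\[
 T_t(\gamma)=\begin{pmatrix}1&t^{-1}(\exp(it^2\phi(\gamma))-1)\\
 0&\exp(it^2\phi(\gamma))\end{pmatrix}\longrightarrow 1=T_0(\gamma)
\]
for every $\gamma\in\Gamma$. On the other hand,
\[
 T_t(e)=|\exp(it^2)-1|^{1/2}\begin{pmatrix}0&t^{-1}\\0&1\end{pmatrix}
 \longrightarrow\begin{pmatrix}0&1\\0&0\end{pmatrix}\ne0=T_0(e).
\]
Thus $\pi(T_t)\to\pi(T_0)$ but $T_t\not\to T_0$, and \eqref{claim} is not a
homeomorphism for $n=2$. Adding trivial summands gives the same conclusion for
all $n\ge2$.
\end{example}

One might hope to rescue the statement by testing convergence only on $\Gamma$ and
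$\Gamma^*$. For $n\ge3$, even this fails.

\begin{example}\label{ex3}
By Hodge theory, there is a harmonic function $f$ on $\tilde X$ with $f(o)=0$ and
$f(\gamma y)=f(y)+\phi(\gamma)$. Then $(\lambda^{\phi},|\lambda|^{-2f})$ is a
harmonic pair over $\Cx$ for every $\lambda\in\Cx^\times$. Taking sums and
conjugates, any invertible matrix $M=g\diag(\lambda_k)g^{-1}$ gives
$T_M\in\cH_n$ with
\[
 T_M(\gamma)=M^{\phi(\gamma)},\qquad T_M(\gamma_0^*)=g\diag(\bar\lambda_k)g^{-1}.
\]
Now let $t\to0$ in
\[
 M_t=\begin{pmatrix}1&t&0\\0&1+t^2&t\\0&0&1+it^2\end{pmatrix}.
\]
The $(1,3)$ entry of $T_{M_t}(\gamma_0^*)$ is $t^2$ times the second divided
difference of $z\mapsto\bar z$ at the three eigenvalues. The first divided
differences are $1$ and $i$, so this entry is $t^2(i-1)/(it^2)=1+i$. Hence
$M_t\to1$ but $T_{M_t}(\gamma_0^*)\not\to1$.
\end{example}

\begin{remark}
The examples locate two gaps in the proof of \cite[Theorem 3.6]{Pri}. That proof
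passes from convergence on generators to convergence on the completed algebra,
which needs a bound on $\|T\|$; Example \ref{ex2} has no such bound. It also
asserts that $T(\gamma^*)$ depends continuously on the monodromy, which Example
\ref{ex3} contradicts.
\end{remark}

\section{Representations in matrix algebras}\label{matsn}

\subsection{Classical results on harmonic metrics}

The positive definite matrices form a symmetric space of non-positive curvature.
A metric $k$ for $\rho\in\oR_n$ is an equivariant map to this space, and the
equation of Definition \ref{pairdef} is the harmonic map equation. The energy of
$k$ is
\[
 \cE(k)=\int_X|dk|^2,\qquad |dk|^2=\sum_a\tr\bigl((k^{-1}\pd_ak)^2\bigr).
\]
For $g\in\GL_n(\Cx)$, the map $k\mapsto g^*kg$ takes metrics for $\rho$ to metrics
for $g^{-1}\rho g$, and it preserves energy and harmonicity.

\begin{theorem}\label{classical}
Let $\rho\in\oR_n$.
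\begin{enumerate}
\item There is a harmonic metric for $\rho$ if and only if $\rho$ is semisimple.
\item A harmonic metric $h$ for $\rho$ minimises energy among all metrics for
$\rho$, and $\sup|dh|^2\le C\cE(h)$ for a constant $C$ depending only on $X$.
\end{enumerate}
\end{theorem}

The first part is Corlette's theorem \cite{Cor}; see also \cite{Don}. The second
consists of the convexity of energy and the Bochner estimate of Eells and Sampson
\cite{ES}. For the equivariant setting, see \cite[\S3.1]{DW} and
\cite[Proposition 4]{Kok}.

\subsection{The span of the monodromy}

The next lemma is the usual uniqueness statement for harmonic metrics. We prove it
by the trace calculation familiar from Hermitian--Einstein theory (compare
\cite[Lemma 3.1]{Sim1}).

\begin{lemma}\label{unique}
If $h$ and $k$ are harmonic metrics for $\rho\in\oR_n$, then $s=h^{-1}k$ is
constant and lies in $\End(\rho)$.
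\end{lemma}
\begin{proof}
We have $s(\gamma y)=\rho(\gamma)s(y)\rho(\gamma)^{-1}$, so $\tr s$ is a function
on $X$. Put $\omega=k^{-1}dk-h^{-1}dh$. Then $\dv\omega=0$, and differentiating $s$
gives
\[
 d\tr s=\tr(s\omega),\qquad \omega=k^{-1}(ds)^*h.
\]
Therefore
\[
 \Delta\tr s=\sum_a\tr\bigl(\pd_as\,k^{-1}(\pd_as)^*h\bigr)
 =\sum_a\|h^{1/2}(\pd_as)k^{-1/2}\|^2_{\mathrm{HS}},
\]
for the Hilbert--Schmidt norm. Integrating over $X$ shows that $ds=0$, and the
first formula then gives $s\in\End(\rho)$.
\end{proof}

\begin{proposition}\label{span}
For every $T\in\cH_n$, the representation $\pi(T)$ is semisimple and
$T(E)=A(\pi(T))$.
\end{proposition}
\begin{proof}
By Lemma \ref{unitarise}, we may assume that $T$ is the $*$-homomorphism given by
a harmonic pair $(\sigma,h)$. Then $\sigma$ is semisimple by Theorem
\ref{classical}(1).

If $b\in\End(\sigma)$ is invertible, then $b^*hb$ is another harmonic metric for
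$\sigma$. Since $h(o)=1$, Lemma \ref{unique} gives
\[
 h^{-1}b^*hb=b^*b\in\End(\sigma).
\]
Cancelling $b$, we see that $b^*$ lies in $\End(\sigma)$ and commutes with every
$h(y)$. Invertible elements span $\End(\sigma)$, so $\End(\sigma)$ is closed under
$*$ and commutes with every $h(y)$. Thus $A(\sigma)=\End(\sigma)'$ is a
$*$-algebra containing all the values of $(\sigma,h)$. These values generate
$T(E)$, so $T(E)\subset A(\sigma)$. The reverse inclusion is clear.
\end{proof}

\begin{corollary}\label{bij}
The map $\pi\co\cH_n\to\Rss$ is a continuous bijection.
\end{corollary}
\begin{proof}
If $\pi(T)=\pi(T')=\rho$, then $T\oplus T'\in\cH_{2n}$ has image
$A(\rho\oplus\rho)$. This consists of block matrices $\diag(a,a)$, so $T=T'$.

Given $\rho\in\Rss$, choose a harmonic metric $k$ and put $g=k(o)^{1/2}$. The
harmonic pair $(g\rho g^{-1},g^{-1}kg^{-1})$ defines some $S\in\cH_n^*$, and
$\pi(g^{-1}Sg)=\rho$.
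\end{proof}

\begin{definition}
For $\rho\in\Rss$, write $T_\rho=\pi^{-1}(\rho)$. Note that
$T_{g\rho g^{-1}}=gT_\rho g^{-1}$.
\end{definition}

\subsection{Compactness}

The estimates in the following proof are standard; compare \cite[\S2]{Spi}. We use
them to assemble a sequence of harmonic pairs into a single pair.

\begin{proposition}\label{compact}
Let $\rho_j\to\rho$ in $\Rss$, and let $S_j\in\cH_n$ be conjugate to $T_{\rho_j}$,
with $\sup_j\|S_j\|<\infty$. Then a subsequence of $(S_j)$ converges in $\cH_n$ to
a conjugate of $T_\rho$.
\end{proposition}
\begin{proof}
We first show that all the $S_j$ factor through a single $E_i$. This is unaffected
by conjugation, so for this step we may assume that $S_j$ comes from a harmonic
pair $(\sigma_j,h_j)$.

Choose a compactly supported smooth function $\chi\ge0$ on $\tilde X$ whose
translates sum to $1$. Then
\[
 k_j(y)=\sum_{\gamma\in\Gamma}\chi(\gamma y)\rho_j(\gamma)^*\rho_j(\gamma)
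\]
is a metric for $\rho_j$. These metrics converge smoothly on compact sets to a
metric for $\rho$, so have bounded energy. As $\sigma_j$ is conjugate to $\rho_j$,
Theorem \ref{classical}(2) bounds $\sup|dh_j|$ independently of $j$. Since
$h_j(o)=1$, the matrices $h_j$, $h_j^{-1}$ and $\pd_ah_j$ are uniformly bounded on
compact sets. The harmonic equation reads
\[
 \Delta h_j=\sum_a(\pd_ah_j)h_j^{-1}(\pd_ah_j),
\]
so the interior $L^p$ and Schauder estimates \cite[Chapters 6 and 9]{GT} bound all
derivatives of $h_j$ on compact sets, uniformly in $j$. For each $\gamma$, the
identity $\sigma_j(\gamma)^*h_j(\gamma o)\sigma_j(\gamma)=1$ also bounds
$\sigma_j(\gamma)$.

By Taylor's theorem, $(h_j)_j$ is therefore a smooth map to the $C^*$-algebra
$\ell^\infty(\N,\Mat_n)$, and $(\sigma_j,h_j)_j$ is a harmonic pair over this
algebra. It is classified by a $*$-homomorphism on some $E_i$, through which every
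$S_j$ factors.

Now return to the given $S_j$. They are uniformly bounded on the separable algebra
$E_i$, so a subsequence converges pointwise to a bounded homomorphism $S$. The
representation $\pi(S)$ is semisimple by Proposition \ref{span}, and its character
is the limit of those of the $\rho_j$. Thus $\pi(S)$ is conjugate to $\rho$, and
$S$ is conjugate to $T_\rho$.
\end{proof}

\section{The comparison theorem}\label{mainsn}

\begin{theorem}\label{main}
For any compact connected Riemannian manifold $X$ and any $n\ge1$, the map
$\pi\co\cH_n\to\Rss$ is a continuous bijection with the following properties.
\begin{enumerate}
\item A sequence $T_j$ converges to $T$ in $\cH_n$ if and only if
$\pi(T_j)\to\pi(T)$ and $\sup_j\|T_j\|<\infty$. In particular, $\pi$ is an
embedding on every norm-bounded subset, such as $\cH_n^*$.
\item For each $m$, it is a homeomorphism over the stratum
$\{\rho\in\Rss: r(\rho)=m\}$.
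\item Its inverse is continuous at $\rho$ if and only if $r$ is constant on a
neighbourhood of $\rho$ in $\Rss$.
\item It induces homeomorphisms of orbit spaces
\[
 \cH_n^*/U(n)\cong\cH_n/\GL_n(\Cx)\cong\Rss/\GL_n(\Cx).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
The first assertion is Corollary \ref{bij}. Since $\Rss$ is metrisable, continuity
of maps defined on its subspaces can be tested on sequences. Recall also that in
any topological space, a sequence converges to a point if every subsequence has a
further subsequence which does so.

(1) A convergent sequence is norm-bounded, by the uniform boundedness principle on
$E^b$. Conversely, under the stated conditions, Proposition \ref{compact} shows
that every subsequence has a convergent subsequence. Its limit has monodromy
$\pi(T)$, so equals $T$.

(2) Let $\rho_j\to\rho$ within the stratum. Choose $S_j\in\cH_n^*$ conjugate to
$T_{\rho_j}$. By Proposition \ref{compact}, we may pass to a subsequence and assume
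that $S_j\to S$, with $S$ conjugate to $T_\rho$.

Choose $\gamma_1,\dots,\gamma_m$ such that the $\rho(\gamma_k)$ form a basis of
$A(\rho)$. The $S(\gamma_k)$ are then a basis of $S(E)$, by Proposition
\ref{span}. For large $j$, the $S_j(\gamma_k)$ are linearly independent, so form a
basis of the $m$-dimensional space $S_j(E)$. Given $e\in E$, write
\[
 S_j(e)=\sum_kc_{jk}S_j(\gamma_k),\qquad S(e)=\sum_kc_kS(\gamma_k).
\]
The vectors $S_j(e)$ and $S_j(\gamma_k)$ converge, and the limits of the latter are
linearly independent, so $c_{jk}\to c_k$. Conjugating each identity gives
\[
 T_{\rho_j}(e)=\sum_kc_{jk}\rho_j(\gamma_k)\longrightarrow
 \sum_kc_k\rho(\gamma_k)=T_\rho(e).
\]

(3) The condition is sufficient by (2). Suppose that $\pi^{-1}$ is continuous at
$\rho$, but that $r$ is not constant near $\rho$. By semicontinuity, there are
$\rho_j\to\rho$ in $\Rss$ with $r(\rho_j)>r(\rho)$. Choose $S_j\to S$ as in (2),
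and put $\sigma_j=\pi(S_j)$ and $\sigma=\pi(S)$. Since $\sigma$ is conjugate to
$\rho$, the map $\pi^{-1}$ is continuous at $\sigma$. By (1), there is thus a
constant $c$ with $\|T_\tau\|\le c$ for all $\tau\in\Rss$ near $\sigma$.

As $r(\sigma_j)>r(\sigma)$, we can choose $a_j\in A(\sigma_j)$ of norm $1$ and
orthogonal to $A(\sigma)$ for the Hilbert--Schmidt inner product. Passing to a
subsequence, $a_j\to a\notin A(\sigma)$. By Proposition \ref{span}, $S_j$ is a
$*$-homomorphism from $E^b$ onto $A(\sigma_j)$, so $a_j=S_j(e_j)$ with
$\|e_j\|\le2$.

If $g\in\End(\sigma)$ is invertible, then $g\sigma_jg^{-1}\to\sigma$. Hence for
large $j$,
\[
 \|ga_jg^{-1}\|=\|T_{g\sigma_jg^{-1}}(e_j)\|\le2c,
\]
and so $\|gag^{-1}\|\le2c$. We finish with the device of Rosenblum \cite{Ros}. For
$b\in\End(\sigma)$, the entire function $z\mapsto \exp(zb)\,a\exp(-zb)$ is bounded,
so constant, and therefore $[b,a]=0$. Thus $a\in\End(\sigma)'=A(\sigma)$, a
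contradiction.

(4) The natural maps from left to right are continuous, and are bijective by Lemma
\ref{unitarise} and Corollary \ref{bij}. So it suffices to show that the map
$\Rss\to\cH_n^*/U(n)$, sending $\rho$ to the $*$-homomorphisms conjugate to
$T_\rho$, is continuous. This follows from Proposition \ref{compact}, since a
pointwise limit of $*$-homomorphisms is a $*$-homomorphism.
\end{proof}

\begin{corollary}
The map \eqref{claim} is a homeomorphism if and only if $r$ is locally constant on
$\Rss$. This holds when $n=1$, and fails when $n\ge2$ and $b_1(X)>0$. In all cases,
\eqref{claim} is a homeomorphism over a dense open subset of $\Rss$ containing
every irreducible representation.
\end{corollary}
\begin{proof}
The criterion is Theorem \ref{main}(3). For $n=1$ we have $r=1$, and the failure
is Example \ref{ex2}. The set on which $r$ is locally constant is open. It is
dense because, by semicontinuity, it contains any point where $r$ attains its
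maximum on an open set. Finally, an irreducible representation has the largest
possible value $r=n^2$, by Burnside's theorem.
\end{proof}

\begin{remark}
Theorem \ref{main}(4) is the counterpart for $E^J_{X,x}$ of Simpson's description
\cite[Lemma 7.17]{Sim3} of the coarse moduli space as a quotient of the space of
framed harmonic bundles.
\end{remark}

\begin{remark}
For $X$ K\"ahler with $b_1(X)>0$, Example \ref{ex2} also contradicts the Dolbeault
and twistor forms of the assertion, \cite[Theorems 3.23 and 6.20]{Pri}. The second
restricts to \eqref{claim} over the point $(1:0)$. For the first, let $\alpha$ be
the harmonic $1$-form with periods $\phi$. The framed Higgs bundle attached to
$T_t$ is the trivial smooth bundle with zero Higgs field and holomorphic structure
\[
 \bar\pd-\begin{pmatrix}0&it\\0&it^2\end{pmatrix}\alpha^{0,1}.
\]
These polystable bundles converge to the one attached to $T_0$, although
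$T_t\not\to T_0$. We do not give corrected forms of those two statements here. The
examples have no bearing on the construction of $E^J_{X,x}$, its circle action, or
the Hodge decomposition of \cite[\S4]{Pri}.
\end{remark}

\end{document}
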